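\documentclass[reqno]{amsart}
\usepackage[margin=80pt]{geometry}
\usepackage{amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\mb}{\partial_*}
\newcommand{\cH}{\check H}
\newcommand{\cpl}[1]{R[\![#1]\!]}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\supp}{\operatorname{supp}}

\title{A Bestvina--Mess formula for Morse boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We identify the \v Cech cohomology of a $\sigma$-compact Morse boundary with the cohomology of the group with coefficients in a completion of its group ring. We use this to prove a conjecture of Fioravanti, Karrer, Sisto and Zbinden on small cancellation quotients of free products, and to construct continuum many non-homeomorphic Morse boundaries.
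\end{abstract}

\maketitle

\section{Introduction}

The Morse boundary $\mb G$ of a finitely generated group \cite{Cor17} is a quasi-isometry invariant which agrees with the Gromov boundary when $G$ is hyperbolic. In that case, Bestvina and Mess \cite{BM91} showed that its reduced \v Cech cohomology is $H^{*+1}(G;\Z G)$. Beyond hyperbolic groups, some Morse boundaries have been described up to homeomorphism \cite{CCS,Zbi22}, and Fioravanti, Karrer, Sisto and Zbinden \cite{FKSZ} computed \v Cech cohomology groups for cusped hyperbolic manifold groups. With \cite{BM91} in mind, they asked what the cohomology of $\mb G$ says about $G$ \cite[Problem 6]{FKSZ}. In this paper, we answer this for all groups whose Morse boundary is $\sigma$-compact. By \cite{HSZ,AZ26}, these are the Morse local-to-global groups. They include CAT(0) groups, mapping class groups and closed 3-manifold groups.

Call $Y\subset G$ \emph{stable} if the geodesics from $1$ to the points of $Y$ have a common Morse gauge. For a commutative ring $R$, let $\cpl G$ be the module of functions $G\to R$ whose support meets every stable set in a finite set. If $G$ is hyperbolic, this is the group ring. Throughout, $\cH^*$ denotes reduced \v Cech cohomology, with $\cH^{-1}(\emptyset;R)=R$.

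\begin{theorem}\label{thm:formula}
Let $G$ be a finitely generated group with $\sigma$-compact Morse boundary. Then, for all $i\geq -1$,
\[\cH^i(\mb G;R)\cong H^{i+1}(G;\cpl G).\]
\end{theorem}

In particular, $\cH^i(\mb G;R)$ vanishes for $i\geq \operatorname{cd}G$, which answers \cite[Question 2]{FKSZ}. Our main application is the conjecture of \cite{FKSZ}. Given a non-trivial group $H$ with a finite generating set $S\not\ni1$, consider
\begin{equation}\label{eq:GS}
G_H=(H*\langle t\rangle)\big/\langle\!\langle\,[s,t^n]^p\mid s\in S,\ n\geq1\,\rangle\!\rangle .
\end{equation}
This is the construction used by Gruber and Sisto \cite[Section 6]{GS18} to embed $H$ hyperbolically in a group that is not relatively hyperbolic. We allow any $S$ and any fixed exponent $p\geq6$. For $n\geq1$, let $G_n$ be the fundamental group of a cusped hyperbolic $(n+2)$-manifold. For a finite non-empty set $\bar n$ of positive integers, let $G(\bar n)=G_H$, where $H$ is the free product of the $G_n$ with $n\in\bar n$.

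\begin{theorem}[{\cite[Conjecture 1]{FKSZ}}]\label{thm:conjecture}
The group $\cH^i(\mb G(\bar n);\R)$ is non-trivial for every $i\in\bar n$, and trivial for every $i\geq2$ with $i\notin\bar n$. In particular, the quasi-isometry class of $G(\bar n)$ determines $\bar n-\{1\}$.
\end{theorem}

The conjecture only asks for vanishing up to degree $\max\bar n$. In fact, we show for a general $H$ that the relators in \eqref{eq:GS} have no effect on the cohomology in degrees at least two.

\begin{theorem}\label{thm:free}
If $\mb H$ is $\sigma$-compact, then so is $\mb G_H$, and $\cH^i(\mb G_H;R)\cong\cH^i(\mb(H*\Z^2);R)$ for all $i\geq2$.
\end{theorem}

The same method applies to infinitely many factors.

\begin{theorem}\label{thm:realisation}
For every set $I\subset\{2,3,\ldots\}$ there is a 2-generated group $G$ with $\sigma$-compact Morse boundary such that, for $i\geq2$, we have $\cH^i(\mb G;\Z)\neq0$ if and only if $i\in I$. Hence Morse boundaries of finitely generated groups have $2^{\aleph_0}$ homeomorphism types.
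\end{theorem}

Our choice of coset representatives, and the matching of cosets used for Theorem \ref{thm:free}, come from Zbinden's classification of Morse boundaries of 3-manifold groups \cite{Zbi22}. There, wide edge groups are removed from a graph of groups without changing the Morse boundary. This is done by representing each coset by a closest point and matching cosets through bijections that preserve Morseness. The room needed for the matching is found by moving out along Morse rays. The bijections are then assembled along a Bass--Serre tree, which is not available for the quotients \eqref{eq:GS}. However, the module $\cpl G$ depends only on which sets are uniformly Morse. So a Morseness-preserving bijection of cosets is already an isomorphism of modules, and Theorem \ref{thm:formula} lets an exact sequence do the assembling.

Theorem \ref{thm:formula} is modelled on \cite{BM91} and on its versions in coarse cohomology, due to Roe \cite{Roe91} and Engel and Wulff \cite{EW}. Manning and Wang \cite{MW20} proved an analogue for Bowditch boundaries. The boundaries in these results are compact. To apply the formula we also need a criterion for Morseness in small cancellation quotients of free products. It is in the spirit of the one for graphical small cancellation groups in \cite{ACGH19}.

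\subsection*{Further Questions}
Not every Morse boundary is $\sigma$-compact \cite{Zbi23}, and we use this assumption to take inverse limits over a countable set.

\begin{question}
Does Theorem \ref{thm:formula} hold for all finitely generated groups?
\end{question}

\subsection*{Outline of the paper}
Section \ref{sec:prelim} collects facts about Morse geodesics. In Section \ref{sec:formula} we prove Theorem \ref{thm:formula}. In Section \ref{sec:cosets} we restrict $\cpl G$ to subgroups and construct the matching of cosets. Section \ref{sec:sc} studies stable sets in small cancellation quotients of free products. The remaining theorems are proved in Section \ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

\textbf{Notation:} We identify a finitely generated group with a Cayley graph and write $|x|=d(1,x)$. Paths are edge paths, and $B(x,r)$ is the open ball. We follow the conventions of \cite[Section 2]{Zbi22} for Morse gauges.

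\subsection{Morse boundary}
A geodesic is \emph{$M$-Morse} if every $(\lambda,\varepsilon)$-quasi-geodesic with endpoints on it stays in its $M(\lambda,\varepsilon)$-neighbourhood. Limits of $M$-Morse geodesics are $M$-Morse. The asymptotic classes of $M$-Morse rays from $1$, with the topology induced by the compact-open topology, form a compact metrisable space $\mb^MG$. The Morse boundary is the direct limit of these strata.

Stability does not depend on the generating set. The next lemma restates standard facts, see \cite{Cor17}, \cite{CH17} and \cite[Lemma 2.8]{Zbi22}.

\begin{lemma}\label{lem:basic}
Let $G$ be a finitely generated group.
\begin{enumerate}[label=\roman*)]
\item Finite sets are stable. Subsets, inverses, finite unions and products of stable sets are stable.
\item If $Y$ is stable and $\lambda\geq1$, then the $(\lambda,\lambda)$-quasi-geodesics from $1$ to points $y\in Y$ are at uniformly bounded Hausdorff distance from $[1,y]$, and their union is stable.
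\item If $Y$ is stable and $r\geq0$, then geodesics from $1$ to two points of $Y$ at distance at most $r$ are uniformly close at equal times. If two rays from $1$ are asymptotic and one is $M$-Morse, then the gauge of the other and their distance at equal times are bounded in terms of $M$.
\item If two sides of a possibly ideal geodesic triangle are $M$-Morse, then the third is $M'$-Morse, where $M'$ depends only on $M$.
\end{enumerate}
\end{lemma}

An \emph{exhaustion} of $G$ is an increasing sequence of stable sets such that every stable set is contained in one of them.

\begin{theorem}[{\cite[Theorem A]{HSZ}, \cite[Theorem 1.1 and Section 2.2]{AZ26}}]\label{thm:sigma}
For a finitely generated group $G$ the following are equivalent: $\mb G$ is $\sigma$-compact; $G$ is Morse local-to-global; $G$ has an exhaustion.
\end{theorem}

The last condition is stated in \cite{AZ26} for $\mb G\neq\emptyset$. If $\mb G=\emptyset$, then stable sets are finite by Arzel\`a--Ascoli, and balls form an exhaustion. We also use that abelian groups are Morse local-to-global, and that so is any group hyperbolic relative to Morse local-to-global groups \cite{RST22}.

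If $G$ has an exhaustion, then $\mb G$ is the direct limit of an increasing sequence of strata. Direct limits of increasing sequences of compact Hausdorff spaces are paracompact and Hausdorff \cite{FT77}.

\subsection{Recurrence}
We detect Morseness with a variant of the criteria in \cite{DMS10,ADT17,ACGH17}. We include a proof because we need uniform constants.

\begin{definition}
Let $\Delta:[1,\infty)\to[0,\infty)$. A path $\gamma$ is \emph{$\Delta$-recurrent} if the following holds for all $L\geq1$, $r>\Delta(L)$ and vertices $x$ of $\gamma$. Every path of length at most $Lr$ that starts on $\gamma$ before $x$ and ends on $\gamma$ after $x$ meets $B(x,r)$.
\end{definition}

\begin{lemma}\label{lem:recurrence}
The following hold.
\begin{enumerate}[label=\roman*)]
\item An $M$-Morse geodesic is $\Delta$-recurrent, where $\Delta$ depends only on $M$.
\item Let $\gamma$ be $\Delta$-recurrent and let $\beta$ be a path with the same endpoints. Assume that each subpath of $\beta$ whose endpoints are at distance $l$ has length at most $\lambda l+\varepsilon$. Then the Hausdorff distance between $\gamma$ and $\beta$ is at most $C(1+\varepsilon)$, where $C$ depends only on $\lambda$ and $\Delta$.
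\item If, for a fixed $\Delta$, every point of $Y$ is joined to $1$ by a $\Delta$-recurrent path, then $Y$ is stable.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Suppose that a path as in the definition avoids $B(x,r)$. Assign the cost $K=2L+1$ to edges with an endpoint in $B(x,r)$, and the cost $1$ to all others. A cheapest path $\beta$ with the same endpoints is a $(K,0)$-quasi-geodesic of cost at most $Lr$. Coming within $r/2$ of $x$ would cost at least $Kr/2>Lr$, so $\beta$ does not do so. But $\beta$ stays $M(K,0)$-close to $\gamma$ and joins the two sides of $x$, so it passes within $2M(K,0)+1$ of $x$. This bounds $r$.

ii) Let $x$ be a vertex of $\gamma$ maximising $r=d(x,\beta)$, and assume $r\geq\max\{1,\varepsilon\}$. Follow $\gamma$ from $x$ in each direction until reaching distance $2r$ from $x$, or an endpoint. Join the two resulting points to closest points on $\beta$, and join these along $\beta$. This path avoids $B(x,r)$ and has length at most $(6\lambda+3)r$. So in all cases $r\leq\max\{1,\varepsilon,\Delta(6\lambda+3)\}$. The subpaths of $\beta$ between closest points to consecutive vertices of $\gamma$ cover $\beta$ and have length at most $\lambda(2r+1)+\varepsilon$. The claim follows.

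iii) By ii), the recurrent path $\gamma$ from $1$ to $y$ is uniformly Hausdorff close to $[1,y]$. A quasi-geodesic with endpoints on $[1,y]$ can be tamed and extended by bounded segments to a path with endpoints on $\gamma$. Subpaths of $\gamma$ are $\Delta$-recurrent, so by ii) this path stays close to $\gamma$, and hence to $[1,y]$.
\end{proof}

\section{Morse-finite cochains}\label{sec:formula}

In this section we prove Theorem \ref{thm:formula}. We first describe $H^*(G;\cpl G)$ by cochains on tuples of elements. We then restrict to tuples lying on a sphere, and finally sum these cochains along Morse rays.

\subsection{The completed group ring}
The group $G$ acts on $\cpl G$ by $(g\cdot f)(x)=f(xg)$. This is well defined by Lemma \ref{lem:basic}\,i).

Let $B_*$ be the simplicial chain complex with basis $G^{n+1}$ in degree $n$. The support of a tuple is its set of entries. A family of basis elements of one degree is \emph{stable} if their supports have uniformly bounded diameter and lie in a common stable set. A cochain with values in $R$ is \emph{Morse-finite} if it is non-zero on only finitely many members of each stable family.

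\begin{lemma}\label{lem:bar}
The Morse-finite cochains on $B_*$ form a complex with cohomology $H^*(G;\cpl G)$.
\end{lemma}

\begin{proof}
Cochains $\varphi:G^{n+1}\to R$ correspond to equivariant maps $\Phi:G^{n+1}\to R^G$ via
\[\Phi(g_0,\ldots,g_n)(x)=\varphi(xg_0,\ldots,xg_n).\]
For stable $Y$, the family $\{(xg_0,\ldots,xg_n)\mid x\in Y\}$ is stable, and every stable family lies in a finite union of these. So $\varphi$ is Morse-finite if and only if $\Phi$ takes values in $\cpl G$.
\end{proof}

\subsection{Passing to spheres}
Fix a spanning tree $T$ of the Cayley graph in which all paths from $1$ are geodesics. Denote the parent of $x\neq1$ by $x^-$. A tuple $\sigma$ is \emph{level} if all its entries have the same length. If this length is positive, $\sigma^-$ denotes the tuple of parents.

Let $W_*$ be the mapping telescope of the parent maps between spheres. Its basis consists of the level tuples and, for each level tuple $\sigma$ of positive length, a symbol $\hat\sigma$ of degree $\deg\sigma+1$, with
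\[\partial\hat\sigma=\sigma-\sigma^--\widehat{\partial\sigma},\qquad \supp\hat\sigma=\supp\sigma\cup\supp\sigma^-.\]
Stable families and Morse-finite cochains on $W_*$ are defined as for $B_*$.

\begin{lemma}\label{lem:telescope}
The complexes of Morse-finite cochains on $B_*$ and on $W_*$ are homotopy equivalent.
\end{lemma}

\begin{proof}
Let $b$ be a basis element of either complex. Let $\langle b\rangle$ consist of the points of $\supp b$ and those of their ancestors whose length is at least the minimal length in $\supp b$. If $\supp b'\subset\langle b\rangle$, then $\langle b'\rangle\subset\langle b\rangle$. Let $B(b)$ and $W(b)$ be the subcomplexes spanned by the basis elements supported in $\langle b\rangle$. The first is a full simplex. The second is the telescope of a finite sequence of non-empty full simplices. So both are acyclic.

The acyclic carrier theorem gives augmentation-preserving chain maps $B_*\to W_*$ and $W_*\to B_*$, and homotopies from both compositions to the identity, all of which send each $b$ to a chain supported in $\langle b\rangle$. Let $\theta$ be one of these four maps, and let $b$ range over a stable family. The sets $\langle b\rangle$ have bounded diameter and, by Lemma \ref{lem:basic}\,ii), lie in a stable set. Thus the basis elements occurring in the chains $\theta(b)$ form a stable family, and each occurs for only finitely many $b$. Hence precomposition with $\theta$ preserves Morse-finite cochains.
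\end{proof}

\subsection{Summing along rays}
Assume that $G$ has an exhaustion, and write $X=\mb G$ as the direct limit of strata $K_1\subset K_2\subset\cdots$. Let $\partial T$ be the compact totally disconnected space of rays in $T$ starting at $1$. Every point of $X$ is represented by such a ray: take a limit of the paths in $T$ to the vertices of a representative.

Let $Z_n^m\subset(\partial T)^{n+1}$ be the set of tuples of Morse rays that all represent the same point of $K_m$. These rays have a common gauge by Lemma \ref{lem:basic}\,iii), so $Z_n^m$ is compact. Let $Z_n=\varinjlim_mZ_n^m$, and let $e_n:Z_n\to X$ be the endpoint map. We write $C(Z)$ for the locally constant functions $Z\to R$. Omitting coordinates makes $C(Z_\bullet)$ a cochain complex. The next lemma is an instance of Deligne's cohomological descent.

\begin{lemma}\label{lem:descent}
The cohomology of $C(Z_\bullet)$ is the unreduced \v Cech cohomology of $X$.
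\end{lemma}

\begin{proof}
The spaces $X$ and $Z_n$ are paracompact and Hausdorff. Since $e_n^{-1}(K_m)=Z_n^m$ is compact for all $m$, the map $e_n$ is closed with compact fibres. Hence the sections of the sheaf $\mathcal F^n=(e_n)_*R$ over a closed set $A\subset X$ are $C(e_n^{-1}(A))$.

In particular, the stalk of $\mathcal F^\bullet$ at $x$ is $C(E^{\bullet+1})$, where $E=e_0^{-1}(x)\neq\emptyset$. Inserting a fixed point of $E$ as first coordinate contracts this complex onto $R$. So $\mathcal F^\bullet$ resolves the constant sheaf.

A locally constant function on a closed subset of a compact totally disconnected space extends to a locally constant function on the whole space. Extending successively over $Z_n^1,Z_n^2,\ldots$, we get the same for $Z_n$. So each $\mathcal F^n$ is soft. On a paracompact Hausdorff space, soft resolutions compute sheaf cohomology, which agrees with \v Cech cohomology \cite[Chapter II]{God58}.
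\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:formula}]
Let $\mathcal C$ be the complex of Morse-finite cochains on $W_*$. By Lemmas \ref{lem:bar} and \ref{lem:telescope}, it suffices to show that $H^{i+1}(\mathcal C)\cong\cH^i(X;R)$.

The level tuples in $G^{n+1}$ are the vertices of a locally finite tree $V_n$ with root $(1,\ldots,1)$, in which the edge $\hat\sigma$ joins $\sigma^-$ to $\sigma$. By Lemma \ref{lem:basic}\,ii) and iii), the ancestors of a stable family of vertices form a stable family. As $G$ has an exhaustion, there are rooted subtrees $V_n^1\subset V_n^2\subset\cdots$ which are stable and such that every stable family lies in one of them. A ray in $V_n^m$ is a tuple of asymptotic, uniformly Morse rays, so $\partial V_n^m\subset Z_n^{m'}$ for some $m'$. Conversely, Lemma \ref{lem:basic}\,iii) shows that each $Z_n^m$ lies in some $\partial V_n^{m'}$. Therefore $C(Z_n)=\varprojlim_mC(\partial V_n^m)$.

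For any locally finite rooted tree $V$ there is an exact sequence
\[0\to C_c^0(V,\mathrm{root})\xrightarrow{\ \delta\ }C_c^1(V)\xrightarrow{\ \Sigma\ }C(\partial V)\to0,\]
where $C_c^*$ denotes finitely supported cochains and $\Sigma$ sums a cochain along each ray. Indeed, $\delta$ is injective and $\Sigma\delta=0$. A locally constant function on $\partial V$ depends only on the edge at some fixed depth, so $\Sigma$ is onto. If $\Sigma c=0$, then the primitive of $c$ vanishing at the root is constant on each subtree beyond the support of $c$. By K\"onig's lemma it is zero on the infinite ones, so it has finite support.

Apply this to $V_n^m$ and take the inverse limit over $m$. The maps of the left-hand tower are onto, so the limit sequence is exact. Its first two terms are the Morse-finite functions on the vertices of $V_n$ vanishing at the root, and the Morse-finite functions on the edges of $V_n$. Its last term is $C(Z_n)$.

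Let $\mathcal C_0\subset\mathcal C$ be the subcomplex of cochains vanishing on all roots. The maps $\Sigma$ anticommute with the coboundaries in the direction of $n$. Hence the exact sequences show that $\Sigma$ induces isomorphisms $H^{i+1}(\mathcal C_0)\cong H^i(C(Z_\bullet))$. By Lemma \ref{lem:descent}, this is the unreduced \v Cech cohomology of $X$.

Finally, $\mathcal C/\mathcal C_0$ is the cochain complex of a point. The connecting map $R\to H^1(\mathcal C_0)$ sends $1$ to the coboundary of the indicator function of the root of $V_0$. Under $\Sigma$, this is the constant function $-1$ on $X$. The long exact sequence now gives $H^{i+1}(\mathcal C)\cong\cH^i(X;R)$ for all $i\geq-1$.
\end{proof}

\section{Matching cosets}\label{sec:cosets}

In this section we describe $\cpl G$ as a module over a subgroup.

\begin{definition}
A finitely generated subgroup $H\leq G$ is \emph{stability preserving} if it is undistorted and every stable subset of $H$ is stable in $G$.
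\end{definition}

This notion is transitive, and finite subgroups and free factors are examples. If $H$ is undistorted, then a subset of $H$ that is stable in $G$ is stable in $H$, because quasi-geodesics of $H$ are quasi-geodesics of $G$.

Let $H\leq G$ be stability preserving. We call a subset of $G/H$ \emph{stable} if it is the image of a stable subset of $G$. Choose a shortest element $\tau(c)$ in each coset $c\in G/H$.

\begin{lemma}\label{lem:product}
If $I\subset G/H$ is stable, then so is $\tau(I)$. Under the bijection $G/H\times H\to G$, $(c,h)\mapsto\tau(c)h$, a set is stable if and only if both of its projections are. Hence, as an $H$-module, $\cpl G$ consists of the functions $G/H\times H\to R$ that have finite support on every product of stable sets, where $H$ acts on the second coordinate.
\end{lemma}

\begin{proof}
Let $g=\tau(c)h$. Follow $[1,\tau(c)]$ and then the translate by $\tau(c)$ of an $H$-geodesic from $1$ to $h$. The second part is a uniform quasi-geodesic on which $\tau(c)$ is a closest point to $1$. So the concatenation is a uniform quasi-geodesic \cite[Lemma 2.1]{Zbi22}. If $g$ ranges over a stable set, then so does $\tau(c)$ by Lemma \ref{lem:basic}\,ii), and so does $h=\tau(c)^{-1}g$ by Lemma \ref{lem:basic}\,i). The converse holds because products of stable sets are stable.
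\end{proof}

\begin{proposition}\label{prop:vanishing}
Let $G$ have an exhaustion, let $H\leq G$ be stability preserving, and let $R$ be $\Z$ or a field. Then $H^{i+1}(H;\cpl G)=0$ if and only if $\cH^i(\mb H;R)=0$.
\end{proposition}

\begin{proof}
Let $(Y_m)$ be an exhaustion of $G$ and let $I_m$ be the image of $Y_m$ in $G/H$. The sets $Y_m\cap H$ form an exhaustion of $H$. Put $n=i+1$. By Theorem \ref{thm:formula}, we have to compare $H^n(H;\cpl G)$ with $H^n(H;\cpl H)$. The functions supported on $H$ form a direct summand of $\cpl G$ isomorphic to $\cpl H$, which gives one implication.

Let $C_m$ be the complex of finitely supported cochains on the tuples in $Y_m\cap H$ of diameter at most $m$. By Lemma \ref{lem:product} and the proof of Lemma \ref{lem:bar}, $H^*(H;\cpl G)$ is the cohomology of $\varprojlim_m\bigoplus_{I_m}C_m$. The maps of this tower are onto, so there is an exact sequence \cite[Theorem 3.5.8]{Wei94}
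\[0\to{\varprojlim_m}^1\bigoplus_{I_m}H^{n-1}(C_m)\to H^n(H;\cpl G)\to\varprojlim_m\bigoplus_{I_m}H^n(C_m)\to0.\]
The same sequence without the direct sums computes $H^n(H;\cpl H)$. Assume that this group vanishes. Then $\varprojlim H^n(C_m)=0$, so the right-hand term above vanishes, coordinate by coordinate.

Also $\varprojlim^1H^{n-1}(C_m)=0$. As in \cite{Gra66}, this forces the Mittag-Leffler condition. Indeed, let $J_k$ be the image of $H^{n-1}(C_k)$ in $E=H^{n-1}(C_m)$. If the $J_k$ do not stabilise, then $\varprojlim E/J_k$ is not countably generated, while $E$ is. So $\varprojlim^1J_k=\operatorname{coker}(E\to\varprojlim E/J_k)$ is non-zero. But it is a quotient of $\varprojlim^1H^{n-1}(C_k)$, a contradiction. The Mittag-Leffler condition passes to the tower of direct sums, so the left-hand term vanishes too.
\end{proof}

We now construct the matching. As in \cite[Sections 5 and 6]{Zbi22}, we find unused cosets by translating a fixed Morse ray and moving far out along it.

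\begin{proposition}\label{prop:matching}
Let $G$ have an exhaustion but not be a stable subset of itself, and let $H\leq G$ be stability preserving. Assume that there are a homomorphism $\chi:G\to\Z$ with $\chi(H)=0$ and an element $a$ with $\chi(a)\neq0$ such that $\{a^k\mid k\geq0\}$ is stable. Then there is a bijection $G/H\to\N\times\N$ under which a set is stable if and only if it has finite projection to the first factor. In particular, any two such groups $G$ have isomorphic $H$-modules $\cpl G$.
\end{proposition}

\begin{proof}
Since $\chi(a)\neq0$, the powers $a^k$ trace a quasi-geodesic, and it is at finite Hausdorff distance from a Morse ray $\rho$ starting at $1$. For $x\in G$, the set $I_x=\{xa^kH\mid k\geq0\}$ is infinite and stable. Let $I\subset G/H$ be stable. We claim that $I_x-I$ is infinite for some $x$.

Assume that $I_x-I$ is finite, and let $\tau_k=\tau(xa^kH)$. By the proof of Lemma \ref{lem:product}, $\tau_k$ lies on a uniform quasi-geodesic from $1$ to $xa^k$. By Lemma \ref{lem:basic}\,ii), it is close to some $xa^j$, with a bound independent of $k$. Since $\chi(\tau_k)=\chi(xa^k)$, the difference $|k-j|$ is bounded. So $d(\tau_k,xa^k)$ is bounded, and a subsequence of the geodesics $[1,\tau_k]$ converges to a ray asymptotic to $x\rho$. For large $k$, the element $\tau_k$ lies in the stable set $\tau(I)$, so the gauge of this ray depends only on $I$. By Lemma \ref{lem:basic}\,iv), $[1,x]$ has a gauge depending only on $I$ and $\rho$. This cannot happen for all $x$, since $G$ is not stable. The claim follows.

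By the claim, there are stable sets $\emptyset=I_0\subset I_1\subset\cdots$ such that every stable subset of $G/H$ lies in one of them and every $I_m-I_{m-1}$ is infinite. Map $I_m-I_{m-1}$ bijectively to $\{m\}\times\N$. The last statement follows from Lemma \ref{lem:product}.
\end{proof}

\section{Small cancellation quotients and their stable sets}\label{sec:sc}

\subsection{Definition and curvature estimates}
Let $F$ be the free product of countably many non-trivial groups $A_j$. Each $A_j$ has a finite symmetric generating set $S_j\not\ni1$, whose letters are assigned a \emph{weight} $\ell_j\in\N$. Each factor is declared to be \emph{peripheral} or \emph{cyclic}. Cyclic factors are copies of $\Z$ with the standard generators and weight $1$. The length of $h\in A_j$ is $\ell_j|h|_{S_j}$.

Fix $q\geq12$. Let $\mathcal R\subset F$ be a set of cyclically reduced elements with $2q$ syllables each, closed under inversion and under cyclic permutation of syllables. Let $G=F/\langle\!\langle\mathcal R\rangle\!\rangle$, and let $d$ be the weighted word metric on $G$. Throughout this section we assume the following.
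\begin{enumerate}[label=(R\arabic*)]
\item A relator is determined by its first two syllables.
\item Each syllable of a relator that lies in a peripheral factor $A_j$ belongs to $S_j$. Of any two consecutive syllables, at least one lies in a cyclic factor. Each element of a cyclic factor is a syllable of only finitely many relators.
\item Any $q+1$ consecutive syllables of a relator have greater total length than the other $q-1$.
\item $G$ is finitely generated, and $d$ is bi-Lipschitz to a word metric.
\end{enumerate}

By (R1), pieces in the sense of \cite[Section V.9]{LS77} have at most three syllables. So $\mathcal R$ satisfies $C'(1/6)$, and the factors embed in $G$ by the results of that section.

We use the usual polygonal complex $P$ of such a quotient, compare \cite{MS17}. It has \emph{element vertices} $g\in G$ and \emph{coset vertices} $gA_j$, and $g$ is joined to each $gA_j$ by an edge. This graph is the quotient of a Bass--Serre tree of $F$ by the free action of $\langle\!\langle\mathcal R\rangle\!\rangle$. A reduced element of $F$, read from $g$, traces a path without backtracking that has two edges per syllable. We attach one polygon along each cycle traced by a relator, up to rotation and reversal. The resulting complex $P$ is simply connected, and its polygons have $4q$ edges. The group $G$ acts freely on the edges and with finite stabilisers on the polygons.

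A path with five edges has two coset vertices in its interior. So by (R1), pieces in $P$ have at most four edges. We refer to \cite{McW02} for disc diagrams. Every closed path in $P$ bounds a reduced disc diagram, and the interior arcs of such a diagram are pieces. Let $e(f)$ and $i(f)$ be the numbers of exterior and interior arcs of a face $f$. A \emph{spur} is a vertex of valence one. A \emph{shell} is a face with $e(f)=1$ and $i(f)\leq3$; its exterior arc has at least $4q-12$ edges.

\begin{lemma}\label{lem:curvature}
Let $D$ be a reduced disc diagram in $P$ that is neither a vertex nor a single face. One can assign curvatures $\kappa$ to its vertices and faces, with sum $2\pi$, such that:
\begin{enumerate}[label=\roman*)]
\item spurs have curvature $\pi$, and all other vertices satisfy $\kappa(v)\leq\min\{0,\,2\pi-\frac\pi2\operatorname{val}(v)\}$;
\item $\kappa(f)\leq2\pi-\pi e(f)-\frac\pi3\max\{i(f)-e(f),0\}$ for every face $f$.
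\end{enumerate}
In particular, $D$ has at least two spurs or shells.
\end{lemma}

\begin{proof}
Give corners at vertices of valence two the angle $\pi$, and corners at other interior vertices the angle $2\pi/3$. At other boundary vertices, give a corner the angle $0$ if both its edges lie in $\partial D$, and $\pi/2$ otherwise. Put
\[\kappa(v)=2\pi-\pi\chi(\operatorname{link}v)-\sum\angle,\qquad\kappa(f)=2\pi-\sum(\pi-\angle).\]
These sum to $2\pi$ by the combinatorial Gauss--Bonnet theorem \cite[Section 4]{McW02}.

Statement i) is immediate for interior vertices and for valence at most two. Let $v$ be another boundary vertex, with $c$ link components and $c'$ corners of angle $\pi/2$. Then $\kappa(v)=2\pi-\pi c-\frac\pi2c'$. A corner of angle $0$ is a whole link component, so $\operatorname{val}(v)\leq c'+2c$. Also $c'\geq2$ if $c=1$. This gives i).

In the sum $\sum(\pi-\angle)$, each end of an exterior arc of $f$ accounts for $\pi/2$. Each corner between two interior arcs contributes at least $\pi/3$, and there are at least $i(f)-e(f)$ of these. This gives ii).

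A face with $e(f)=0$ has $i(f)\geq q\geq12$. So only spurs and shells can have positive curvature, and each has at most $\pi$.
\end{proof}

\begin{definition}
A path in $P$ is \emph{straight} if it has no backtracking and does not run along a polygon for more than $2q+2$ consecutive edges. A word in the letters $\bigcup S_j$ is \emph{straight} if each of its syllables is geodesic in its factor and no subword spells $q+1$ consecutive syllables of a relator.
\end{definition}

Straight words trace straight paths, and their subwords are straight. By (R3), $d$-geodesic words are straight. The \emph{vertices} of a word read from $g\in G$ are the elements of $G$ reached by its prefixes.

\begin{lemma}\label{lem:straight}
Straight paths and polygons are embedded in $P$. A straight path with both endpoints on a polygon $\Pi$ lies in $\partial\Pi$.
\end{lemma}

\begin{proof}
Consider a reduced diagram for a non-trivial closed straight path. It is not a single face. Every spur is the basepoint of the path. Since $4q-12>2q+2$, every shell contains the basepoint in the interior of its exterior arc. This contradicts Lemma \ref{lem:curvature}, so straight paths are embedded. A non-embedded polygon would have a closed subpath of length at most $2q$, and this would be straight.

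If the last statement fails, there is a non-trivial straight path $\alpha$ that meets $\Pi$ exactly in its endpoints. Close it up by an arc $\alpha'\subset\partial\Pi$ of length at most $2q$, and take a reduced diagram. It has no spurs. The exterior arc of a face mapping to $\Pi$ lies in $\alpha'$, so such a face is neither a shell nor the whole diagram. Any other face runs along $\alpha'$ for at most $4$ consecutive edges, and along $\alpha$ for at most $2q+2$. So it is not the whole diagram either. If it is a shell, then its exterior arc contains $\alpha'$ in its interior, because $4+(2q+2)+4<4q-12$. There is at most one such shell, contradicting Lemma \ref{lem:curvature}.
\end{proof}

\begin{proposition}\label{prop:restriction}
The restriction map $H^n(G;\cpl G)\to\prod_jH^n(A_j;\cpl G)$ is onto for $n=2$ and an isomorphism for $n\geq3$.
\end{proposition}

\begin{proof}
A simply connected $C(6)$ complex whose 2-cells are embedded and have distinct boundaries is contractible, see \cite[Section 13]{McW02}. So the cellular chains of $P$ give an exact sequence $0\to C_2\to C_1\to C_0\to\Z\to0$ of $\Z G$-modules. Put $V=\cpl G$.

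The module $C_1$ is free. By Lemma \ref{lem:product}, the restriction of $V$ to a finite subgroup is coinduced from the trivial group. So Shapiro's lemma gives $\Ext^n(C_2,V)=0$ for $n\geq1$. Hence $K=\ker(C_0\to\Z)$ satisfies $\Ext^n(K,V)=0$ for $n\geq2$. Again by Shapiro's lemma, $\Ext^n(C_0,V)=\prod_jH^n(A_j;V)$ for $n\geq1$. The result follows from the exact sequence
\[\Ext^{n-1}(K,V)\to H^n(G;V)\to\Ext^n(C_0,V)\to\Ext^n(K,V).\qedhere\]
\end{proof}

\subsection{Stable sets}
Consider a reduced diagram whose boundary is divided into straight \emph{sides}. We call a face \emph{flat} if it has exactly two exterior arcs, each contained in a side, and their total length is at least $4q-8$. Each of the two arcs then has at least $2q-10\geq14$ edges.

\begin{lemma}\label{lem:polygon}
In a reduced diagram with $k+1$ straight sides, every vertex has valence at most $4k+4$, and at most $4k+4$ faces are not flat.
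\end{lemma}

\begin{proof}
We may assume that Lemma \ref{lem:curvature} applies. Call a face special if a junction of two sides is an interior point of one of its exterior arcs. Every spur is a junction. So there are at most $k+1$ spurs and special faces altogether, and each has curvature at most $\pi$.

Let $f$ be a face that is not special. Its exterior arcs have at most $2q+2$ edges. If $e(f)=0$, then $i(f)\geq12$. If $e(f)=1$, then $i(f)\geq(2q-2)/4>5$. So $\kappa(f)\leq-\pi/3$, unless $e(f)=2$ and $i(f)\leq2$. In that case $f$ is flat and $\kappa(f)\leq0$.

Thus the negative curvatures sum to at least $-\pi k$. So at most $3k$ faces are neither special nor flat, and all valences are at most $2k+4$.
\end{proof}

\begin{lemma}\label{lem:turn}
Let $\gamma$ be a straight word, and let $\beta$ be a concatenation of $k$ straight words with the same endpoints as $\gamma$. Assume that a syllable of $\gamma$ goes from $g$ to $gh$, where $h$ lies in a peripheral factor $A_j$. Then $g$ and $gh$ are joined in the Cayley graph of $gA_j$ by a concatenation of at most $4k+3$ paths, each of which is a single edge or a syllable of one of the $k$ words. No such syllable is used twice.
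\end{lemma}

\begin{proof}
Take a reduced diagram between $\gamma$ and $\beta$, and let $v$ be its coset vertex corresponding to the given syllable. The edges at $v$ lead to elements of $gA_j$. Two cyclically consecutive edges bound either a corner of a face or a passage of the boundary through $v$. In the first case, the two elements differ by a letter of $S_j$, by (R2). In the second case they differ by a syllable of $\gamma$ or of one of the $k$ words. As $\gamma$ is embedded in $P$, it passes through $v$ only once. Going around $v$ the other way gives the required path, by Lemma \ref{lem:polygon}.
\end{proof}

\begin{proposition}\label{prop:stable}
Let $\Sigma$ be a finite union of stable subsets of peripheral factors and finite subsets of cyclic factors. Then the elements represented by straight words with all syllables in $\Sigma$ form a stable subset of $G$. Moreover, every peripheral factor is stability preserving.
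\end{proposition}

\begin{proof}
By Lemma \ref{lem:basic}\,ii), we may enlarge $\Sigma$ so that it contains all subwords of these syllables. Choose a finite generating set of $G$ that is a union of sets $S_j$ and includes those of the factors meeting $\Sigma$. Let $\ell$ be its largest weight. We show that the words in question are uniformly recurrent in the corresponding Cayley graph, and then Lemma \ref{lem:recurrence}\,iii) applies. By (R4), we may measure lengths and distances with $d$.

Fix $L$. Let $\gamma$ be a straight word with syllables in $\Sigma$, and let $x$ be a vertex of $\gamma$. Suppose that a path of length at most $Lr$ with the same endpoints avoids $B(x,r)$. We have to bound $r$ in terms of $L$ and $\Sigma$, so assume $r\geq4\ell$. Cut the path into $k\leq4L+1$ parts of length at most $r/2$, and replace each part by a $d$-geodesic word. The resulting concatenation $\beta$ has length at most $Lr$, and its vertices are at distance at least $r/2$ from $x$.

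Call a syllable $h$ of $\gamma$ \emph{long} if it lies in a peripheral factor $A_j$ and $|h|_{S_j}>4k+3$. The other syllables have bounded length. For a long syllable, the path $\eta$ given by Lemma \ref{lem:turn} must contain a syllable from $\beta$. So every vertex of $\eta$, including its endpoints, is within $(4k+3)\ell$ of a vertex of $\beta$.

\textbf{Case 1:} $x$ lies on a long syllable. In the Cayley graph of the corresponding coset, $\eta$ has at most $Lr+4k+3$ edges. It avoids the ball of radius $r/(2\ell)-(4k+3)$ around $x$. The syllable is a uniformly Morse geodesic in its factor, so Lemma \ref{lem:recurrence}\,i) bounds $r$.

\textbf{Case 2:} $x$ does not lie on a long syllable. Take a reduced diagram between $\gamma$ and $\beta$. Call an edge of the side $\gamma$ \emph{good} if it lies on no face or on a flat face. By Lemma \ref{lem:polygon}, at most $4q(4k+4)$ edges of this side are not good.

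We claim that the element vertex of a good edge is at bounded distance from $\beta$. An edge lying on no face is traversed twice by the boundary. Since $\gamma$ is embedded, the second passage belongs to $\beta$, and the claim holds. Now consider an edge on a flat face, which maps to a polygon $\Pi$. One exterior arc of this face lies in $\gamma$ and has at least $14$ edges. So the relator of $\Pi$ has two consecutive syllables in $\Sigma$. By (R2), only finitely many relators do, so the element vertices of $\Pi$ have bounded diameter. By Lemma \ref{lem:straight}, $\gamma$ meets $\Pi$ in a single path, which has at most $2q+2<4q-8$ edges. Hence the other exterior arc lies in $\beta$. This proves the claim.

Follow $\gamma$ from $x$ until first reaching its endpoint, the beginning of a long syllable, or the element vertex of a good edge. We pass a bounded number of syllables, none of them long, and we stop at bounded distance from $\beta$. This bounds $r$.

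For the moreover part, apply Lemma \ref{lem:turn} to a single syllable $h\in A_j$ and a $d$-geodesic word $\beta$. We get $|h|_{S_j}\leq d(1,h)+7$, so $A_j$ is undistorted. Its stable subsets are stable in $G$ by the first part.
\end{proof}

In the opposite direction, relators provide detours around syllables in cyclic factors.

\begin{lemma}\label{lem:detour}
Let $c^n$ be a syllable of a relator, where $c$ generates a cyclic factor, and let $x$ be a middle vertex of this syllable. Then every vertex $y$ of any other syllable of the relator satisfies $d(x,y)\geq\lfloor|n|/2\rfloor$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the polygon of the relator, and let $v\ni x$ and $v'\ni y$ be the coset vertices of the two syllables. They are distinct because $\Pi$ is embedded. Take the path traced by a $d$-geodesic word $u$ from $x$ to $y$. Extend it by the edges from $v$ to $x$ and from $y$ to $v'$, and remove any backtracking at the two ends. The interior coset vertices of the resulting path correspond to consecutive syllables of $u$, so the path is straight. By Lemma \ref{lem:straight} it lies in $\partial\Pi$. Hence its second vertex is an endpoint of the syllable $c^n$. This vertex is $x$, or it is reached from $x$ by an initial power of $c$ in $u$. In either case $u$ has length at least $\lfloor|n|/2\rfloor$.
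\end{proof}

\section{Proof of the main results}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{thm:free}]
Let $G=G_H$. Take $H$ as a peripheral factor of weight $1$, with generating set $S\cup S^{-1}$, and take $\langle t\rangle$ as a cyclic factor. Put $q=2p$. The cyclic permutations of the relators and of their inverses have the form $(xyx^{-1}y^{-1})^p$, where $x$ and $y$ are the first two syllables. So (R1) holds, and (R2) and (R4) are clear. Any $q$ consecutive syllables make up exactly half the length of a relator, which gives (R3). By Proposition \ref{prop:stable}, $H$ is stability preserving.

Let $(Y_m^H)$ be an exhaustion of $H$. Let $Y_m$ be the set of elements represented by straight words with syllables in $Y_m^H\cup\{t^n\mid|n|\leq m\}$. It is stable by Proposition \ref{prop:stable}. We show that $(Y_m)$ is an exhaustion of $G$.

Let $Y\subset G$ be stable. Geodesics from $1$ to $Y$ are straight, and they are uniformly recurrent by Lemma \ref{lem:recurrence}\,i). If one of them contains $t^{\pm n}$, then this subword is a syllable of a relator of length $2p(n+1)$. By Lemma \ref{lem:detour}, the rest of the relator avoids the ball of radius $\lfloor n/2\rfloor$ around its middle vertex. So $n$ is bounded. By Lemma \ref{lem:basic}, the $H$-syllables of these geodesics form a set that is stable in $G$, and hence in $H$. Thus $Y\subset Y_m$ for some $m$, and $\mb G$ is $\sigma$-compact.

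Let $\chi:G\to\Z$ be the exponent sum of $t$. It shows that the words $t^n$ are geodesic, so $G$ is not stable by the previous paragraph. For $s\in S$, the words $(st)^k$ contain no negative power of $t$ and are therefore straight. So they form a stable set, and Proposition \ref{prop:matching} applies to $H\leq G$ with $a=st$.

The proposition also applies to $H\leq G'=H*\Z^2$. Indeed, $G'$ has an exhaustion by Theorem \ref{thm:sigma} and \cite{RST22}, and it is not stable since $\Z^2$ is not. Take for $\chi$ a coordinate of $\Z^2$, and take $a=sz$ with $z\in\Z^2$ and $\chi(z)=1$. The powers of $a$ form a stable set, because the path they trace passes through a cut vertex after each syllable.

Hence $\cpl G\cong\cpl{G'}$ as $H$-modules. Let $i\geq2$. The groups $\Z$ and $\Z^2$ have no cohomology in degree $i+1$. So Proposition \ref{prop:restriction} and the Mayer--Vietoris sequence of a free product give
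\[H^{i+1}(G;\cpl G)\cong H^{i+1}(H;\cpl G)\cong H^{i+1}(H;\cpl{G'})\cong H^{i+1}(G';\cpl{G'}).\]
Now apply Theorem \ref{thm:formula} to both ends.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:conjecture}]
Let $G=G(\bar n)$ and $R=\R$. The free product $H$ of the groups $G_n$ is hyperbolic relative to virtually abelian subgroups, so $\mb H$ is $\sigma$-compact. By the previous proof, $G$ has an exhaustion and $H$ is stability preserving. Hence so is each free factor $G_n$ of $H$. Theorem \ref{thm:formula} and Proposition \ref{prop:restriction} give a map
\[\cH^i(\mb G;\R)\to H^{i+1}(H;\cpl G)\cong\bigoplus_{n\in\bar n}H^{i+1}(G_n;\cpl G),\]
which is onto for $i=1$ and an isomorphism for $i\geq2$.

By Proposition \ref{prop:vanishing}, the summand of index $n$ vanishes if and only if $\cH^i(\mb G_n;\R)$ does. By \cite[Theorem A]{FKSZ}, the latter group vanishes for $1\leq i\leq n-1$ and is non-zero for $i=n$. For $i>n$ the summand vanishes, because $G_n$ is the fundamental group of a non-compact aspherical $(n+2)$-manifold and so $\operatorname{cd}G_n\leq n+1$. Thus, for $i\geq1$, the direct sum is non-zero exactly when $i\in\bar n$. The last statement of the theorem holds because $\mb G$ is a quasi-isometry invariant.
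\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:realisation}]
For $j\geq2$, let $H_j$ be the fundamental group of a closed hyperbolic $(j+1)$-manifold if $j\in I$, and let $H_j=\Z$ otherwise. Choose a generating set $S_j=\{s_{j,1}^{\pm1},\ldots,s_{j,k_j}^{\pm1}\}$ with $2k_j$ distinct non-trivial elements. Choose weights with $\ell_j\geq240(k_j+1)$ and $\ell_{j+1}\geq j\ell_j$. Take the $H_j$ as peripheral factors, and add two cyclic factors $\langle a\rangle$ and $\langle b\rangle$. Put
\[u(N)=b^{N+2}a^{N+3}b^{N+4}\cdots a^{N+23}b^{N+24}.\]
The relators of \emph{index} $j$ are
\[r_j=a^{\ell_j+1}u(\ell_j)\qquad\text{and}\qquad s_{j,i}\,u(\ell_j+24i)\quad(1\leq i\leq k_j),\]
together with their cyclic permutations and inverses. Each has $24$ syllables, so $q=12$. All exponents in the displayed words are distinct, which gives (R1) and (R2). Syllables of relators of index $j$ have length between $\ell_j$ and $1.1\ell_j$, which gives (R3). The quotient $G$ is generated by $a$ and $b$, and the corresponding word metric $d_0$ satisfies $d\leq d_0\leq26d$. This is (R4).

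Let $Y_m$ be the set of elements represented by straight words with syllables in
\[H_2\cup\dots\cup H_m\cup\{a^n,b^n\mid|n|\leq\ell_{m+1}+1\}.\]
Each $H_j$ is hyperbolic, and hence a stable subset of itself. So $Y_m$ is stable by Proposition \ref{prop:stable}. We show that every stable set $Y$ lies in some $Y_m$. Distances and geodesics $[1,y]$ refer to $d_0$.

Let $y\in Y$. Among the words for $y$ in the letters $a^{\pm1},b^{\pm1}$ and $S_2\cup\dots\cup S_m$, let $\gamma$ be one of least weighted length. Replace each letter from an $S_j$ by the word in $a,b$ given by its relator. The resulting path satisfies the hypothesis of Lemma \ref{lem:recurrence}\,ii) with $\lambda=26$ and with $\varepsilon$ a fixed multiple of $\ell_m$. So all vertices of $\gamma$ lie within $C\ell_m$ of $[1,y]$, where $C$ depends only on $Y$.

Write $\ell=\ell_{m+1}$, and suppose that $\gamma$ contains $a^{\pm(\ell+1)}$ or $b^{\pm(\ell+2)}$. This subword is a $d_0$-geodesic by the choice of $\gamma$, and it is a syllable of $r_{m+1}^{\pm1}$. Choose points $z,x,z'$ on $[1,y]$ within $C\ell_m$ of its initial, middle and final vertex. If $m$ is large, then $C\ell_m$ is negligible compared to $\ell$, so $x$ lies between $z$ and $z'$. Join $z$ and $z'$ to the ends of the subword, and connect these ends by the rest of $r_{m+1}^{\pm1}$. For large $m$, this path has length at most $27\ell$, and it avoids $B(x,\ell/4)$ by Lemma \ref{lem:detour}. This contradicts Lemma \ref{lem:recurrence}\,i) once $m$ is large in terms of $Y$.

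For such $m$, the word $\gamma$ therefore does not contain $13$ consecutive syllables of a relator of index greater than $m$. By (R3) and minimality, the same is true for indices at most $m$, and the syllables of $\gamma$ are geodesic in their factors. So $\gamma$ is straight and $y\in Y_m$. Hence $G$ has an exhaustion, and $\mb G$ is $\sigma$-compact.

Take $R=\Z$ and $i\geq2$. Theorem \ref{thm:formula} and Proposition \ref{prop:restriction} give
\[\cH^i(\mb G;\Z)\cong\prod_{j\geq2}H^{i+1}(H_j;\cpl G).\]
By Propositions \ref{prop:stable} and \ref{prop:vanishing}, the factor of index $j$ is non-zero if and only if $\cH^i(\mb H_j;\Z)\neq0$. The boundary $\mb H_j$ is the sphere $S^j$ if $j\in I$, and consists of two points otherwise. So the product is non-zero if and only if $i\in I$.

Different sets $I$ thus give non-homeomorphic Morse boundaries. As there are only $2^{\aleph_0}$ finitely generated groups, the last statement follows.
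\end{proof}

\end{document}
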